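\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathtt V}
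\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Rigidity of regular nets on Euler wedges:\\
Bisognano--Wichmann Theorems for arbitrary cones\\ and for de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric Bisognano--Wichmann Theorem of Morinelli, Neeb and \'Olafsson concerns nets of standard subspaces whose symmetry group has a large cone of positive generators. We study what remains true without this hypothesis. For every Lie group with an Euler element, we show that a regular covariant net is the direct sum of a net whose modular objects act geometrically on the group and a net whose failure to do so generates a properly infinite von Neumann algebra. This yields Bisognano--Wichmann and Spin--Statistics Theorems for arbitrary invariant cones under a finite multiplicity condition, and we determine the cones for which no multiplicity condition is needed. On de Sitter space of dimension $d\ge3$, where the cone is trivial, we prove that a non-constant regular covariant net in any irreducible representation is the Brunetti--Guido--Longo net or its symplectic complement. No locality, spectral or KMS condition is assumed, and the statement is false for $d=2$. We also show that the original theorem needs an additional condition on the twist operator, and we give a necessary and sufficient one.
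\end{abstract}

\section{Introduction}

The Bisognano--Wichmann (BW) property \cite{BW75} identifies the modular group of a wedge region with the boosts preserving that region. In Algebraic Quantum Field Theory (AQFT) it leads to duality, PCT symmetry and the connection between spin and statistics, so one would like to know when it follows from the other axioms. The question makes sense for every connected Lie group $G$ whose Lie algebra $\g$ contains an {\it Euler element} $h$, that is, an element defining a non-trivial $3$-grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ by the eigenspaces of $\ad h$. Wedge regions are then replaced by the abstract Euler wedges of \cite{MN21}, and positivity of the energy refers to an invariant convex cone $C\subseteq\g$.

In this setting, Morinelli, Neeb and \'Olafsson \cite[Thm.~3.10]{MNO26} derive the BW property from isotony, covariance, the spectral condition and central twisted locality, under the assumption that $C\cap\g_{\pm1}$ has interior points in $\g_{\pm1}$. As they point out, this excludes the Poincar\'e group, where $C$ is too small, and the de Sitter group, where $C=\{0\}$. The purpose of this paper is to treat arbitrary cones. The closest earlier results fall into three groups:
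\begin{itemize}
\item For conformal nets, the BW property was obtained in \cite{BGL93} from Borchers' Theorem \cite{Bo92} by studying the quotient of the modular group and the geometric flow. D'Antoni, Longo and R\u{a}dulescu \cite{DLR01} analyzed this quotient for non-local M\"obius covariant nets. It is also the main object here and in \cite{MNO26}.
\item For the Poincar\'e group, Mund \cite{Mu01}, building on \cite{BE85}, treated massive particles localized in spacelike cones. Morinelli \cite{Mo18} and Dybalski--Morinelli \cite{DM20} treated scalar and integer helicity representations by exhibiting sufficiently many operators that commute with the quotient. Counterexamples obtained from tensor products with representations of the Lorentz group appear in \cite{LMR16,Mo18}.
\item On de Sitter space, the Gibbons--Hawking temperature and the Reeh--Schlieder property have been derived from a KMS condition by Borchers and Buchholz \cite{BB99}, and from analyticity by Bros, Epstein and Moschella \cite{BEM98}. For general Lie groups, the Euler Element Theorem \cite[Thm.~3.1]{MN24} likewise starts from the assumption that the modular group lies in the image of $G$.
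\end{itemize}

We now describe the results. A net that is covariant under a unitary representation $U$ of $G$ is determined by one standard subspace $\sV$, with modular objects $(\Delta,J)$. We call it {\it regular} if $\bigcap_{g\in O}U(g)\sV$ is cyclic for some identity neighborhood $O$. This is a weak Reeh--Schlieder property, and it is automatic under the hypotheses of \cite[Thm.~3.10]{MNO26} by \cite[Thm.~3.11]{MNO26}. The BW property says that the {\it defect}
\[ z(t)=\Delta^{it}U(\exp 2\pi th)\]
is trivial. The $U(G)$-conjugates of the operators $z(t)$ generate the {\it defect algebra} $\cD$.

The Rigidity Theorem~\ref{thm:rig} holds for all pairs $(G,h)$ and uses neither a cone nor locality. It implies that, {\it if the defect algebra of a regular net is finite, then $z$ commutes with $U(G)$ and $J$ implements the involution $e^{\pi i\ad h}$.} In this situation every twist operator satisfies twisted duality and the spin--statistics relation, and BW holds if and only if the twist commutes with $\Delta$ (Theorem~\ref{thm:ss}).

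Now let $N$ be the normal subgroup with Lie algebra $\fn=C-C$. For isotone nets of positive energy we have $\cD\subseteq U(N)'$. The conclusions above therefore hold for every cone, provided the net is regular and $U|_N$ has finite multiplicities (Theorem~\ref{thm:bw}). They hold with no restriction on the multiplicities if and only if $\g_{\pm1}\subseteq\fn$.

The condition that the twist commutes with $\Delta$ is part of the definition of twisted locality in \cite{DLR01}, but not in \cite{MNO26}. It cannot be omitted: Example~\ref{ex:flip} satisfies all hypotheses of \cite[Thm.~3.10]{MNO26} and violates BW. Theorem~\ref{thm:bw} thus corrects that statement as well as extending it.

For $C=\{0\}$ the subgroup $N$ is trivial and a different argument is needed. Theorem~\ref{thm:ds} states that, {\it for $G=\Spin_{1,d}(\R)_e$ with $d\ge3$ and any irreducible $U$, every regular covariant net satisfies}
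\[ \Delta^{-it/2\pi}=U(\exp cth)\quad\mbox{ for some }\quad c\in\{1,-1,0\}.\]
The value $c=0$ occurs only for constant nets, and $c=\pm1$ correspond to the two time orientations. So for a particle of any mass and spin, regularity alone implies the KMS condition at the Gibbons--Hawking temperature. At the one-particle level this reverses the implication in \cite{BB99}. The theorem fails for $d=2$, even for local nets (Example~\ref{ex:ds2}).

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:2} fixes the framework and introduces the defect.
\item Section~\ref{sec:3} contains the theorems for general Lie groups.
\item Section~\ref{sec:4} treats de Sitter space and gives the counterexamples.
\item Section~\ref{sec:5} passes to von Neumann algebras, and Section~\ref{sec:6} states what remains open. Auxiliary results are collected in the appendix.
\end{itemize}

\noindent{\bf Notation and conventions:}
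\begin{itemize}
\item Scalar products are linear in the second argument, and $\C_\pm$ are the open upper and lower half planes.
\item $\partial U(x)$ is the skew-adjoint generator of $U(\exp tx)$. The real enveloping algebra $\cU(\g)$ acts on the space $\cH^\infty$ of smooth vectors, and we write $X\xi$ for this action.
\item A closed real subspace $\sV\subseteq\cH$ is {\it cyclic} if $\sV+i\sV$ is dense, and {\it standard} if in addition $\sV\cap i\sV=\{0\}$. Its symplectic complement is denoted $\sV'$.
\end{itemize}

\section{Preliminaries}\label{sec:2}

Throughout, $G$ is a connected Lie group and $h\in\g$ is an Euler element for which $e^{\pi i\ad h}$ integrates to an involution $\tau$ of $G$. We put $G_\tau=G\rtimes\{e,\tau\}$.

\subsection{Nets on abstract Euler wedges}

We follow \cite{MN21,MNO26}. The wedge space $\cW_+$ is the orbit of $W_0=(h,\tau)\in\g\times G_\tau$ under the $G$-action $g.(x,\sigma)=(\Ad(g)x,g\sigma g^{-1})$. The stabilizer
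\[ G^{W_0}=\{g\in G:\Ad(g)h=h,\ \tau(g)=g\}\]
has Lie algebra $\g_0$. For central $\alpha\in G$ with $\tau(\alpha)=\alpha^{-1}$, put $W_0^{\prime\alpha}=(-h,\alpha\tau)$. One of these {\it central complements} lies in $\cW_+$ if and only if $h$ is {\it symmetric}, i.e., $-h\in\Ad(G)h$.

Let $C\subseteq\g$ be a pointed closed convex cone, invariant under $\Ad(G)$ and $-\tau$. It need not be generating. With $C_\pm=\pm C\cap\g_{\pm1}$, the invariant order on $\cW_+$ is defined by $g.W_0\le W_0$ for $g\in\exp(C_+)G^{W_0}\exp(C_-)$. The subspace $\fn=C-C$ is an ideal, and $N$ denotes its integral subgroup.

\begin{defn}
Let $(U,\cH)$ be a unitary representation of $G$. A {\it net} is a map $\sH$ from $\cW_+$ to the standard subspaces of $\cH$. We write $\sV=\sH(W_0)$ and $S=J\Delta^{1/2}$ for its Tomita operator, and consider the following conditions:
\begin{itemize}
\item[(Iso)] $\sH(W_1)\subseteq\sH(W_2)$ for $W_1\le W_2$.
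\item[(Cov)] $\sH(g.W)=U(g)\sH(W)$ for $g\in G$, $W\in\cW_+$.
\item[(SC)] $-i\partial U(x)\ge0$ for $x\in C$.
\item[(CTL)] Whenever $W_0^{\prime\alpha}\in\cW_+$, there is a {\it twist} for $\alpha$, i.e., a unitary $Z\in U(G)'$ with $JZJ=Z^{-1}$ and $\sH(W_0^{\prime\alpha})\subseteq Z\sV'$.
\item[(Reg)] $\bigcap_{g\in O}U(g)\sV$ is cyclic for some identity neighborhood $O\subseteq G$.
\item[(BW)] $\Delta^{-it/2\pi}=U(\exp th)$ for $t\in\R$.
\end{itemize}
In this paper a {\it regular} net is only required to satisfy (Cov) and (Reg).
\end{defn}

If $U$ extends to an antiunitary representation of $G_\tau$, then the Brunetti--Guido--Longo (BGL) net \cite{BGL02,MN21} is defined by $\sH_U(x,\sigma)=\Fix(U(\sigma)e^{\pi i\partial U(x)})$.

\subsection{The defect of a covariant net}

Assume (Cov). Then $U(G^{W_0})$ preserves $\sV$, hence commutes with $\Delta$ and $J$. Therefore
\begin{equation}\label{eq:z}
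z(t):=\Delta^{it}U(\exp2\pi th)=e^{itB}
\end{equation}
is a unitary one-parameter group commuting with $\Delta$, $J$ and $U(G^{W_0})$. The {\it defect algebra} is
\[ \cD:=\{U(g)z(t)U(g)^{-1}:g\in G,\ t\in\R\}''.\]

\begin{defn}
A covariant net is {\it geometric} if
\begin{equation}\label{eq:geo}
z(t)U(g)=U(g)z(t)\quad\mbox{ and }\quad JU(g)=U(\tau(g))J\quad\mbox{ for }\quad g\in G,\ t\in\R.
\end{equation}
\end{defn}

For a geometric net, $\cD$ is abelian and $U(\tau):=J$ extends $U$ to $G_\tau$. The subspace $\sH(x,\sigma)$ then has the modular group $z(t)U(\exp(-2\pi tx))$ and the conjugation $U(\sigma)$. The BGL nets are therefore exactly the geometric nets satisfying (BW).

\section{Geometric Bisognano--Wichmann and Spin--Statistics for arbitrary cones}\label{sec:3}

\subsection{Rigidity of regular nets}

The following proposition is our substitute for Borchers' Theorem. It involves no positivity.

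\begin{prop}\label{prop:key}
Let $\sH$ be a covariant net, $y\in\g_\kappa$ with $\kappa\in\{\pm1\}$, and $u(s)=U(\exp sy)$. Suppose that $\sV_y:=\bigcap_{|s|\le1}u(s)\sV$ is cyclic, and put $T:=Je^{-B/2}$. If $a\in\R$ and both $\eta$ and $u(a)\eta$ lie in $\dom T$, then
\[ Tu(a)\eta=u(-a)T\eta.\]
\end{prop}

\begin{proof}
Replacing $y$ by $-y$ if necessary, we may assume $a>0$. Put $\eta_0=\eta$, $\eta_1=u(a)\eta$ and $b(t)=U(\exp th)$, so that
\[ b(t)=e^{itB/2\pi}\Delta^{-it/2\pi}\quad\mbox{ and }\quad b(t)u(s)=u(e^{\kappa t}s)b(t).\]
Fix $\xi\in\sV_y$. For $j=0,1$, $|s|\le1$ and $0\le\im w\le\pi$, define
\[ F_j(w,s):=\la e^{-i\bar wB/2\pi}\eta_j,\ \Delta^{-iw/2\pi}u(s)\xi\ra.\]
We have $u(s)\xi\in\sV$, and $\|\Delta^\theta v\|\le\|v\|$ for $v\in\sV$ and $0\le\theta\le\frac12$. Hence $F_j$ is bounded, continuous, and holomorphic in $w$ on the open strip. Since $\Delta^{1/2}=J$ on $\sV$ and $J$ commutes with $b(t)$,
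\begin{equation}\label{eq:bv}
F_j(t,s)=\la\eta_j,b(t)u(s)\xi\ra,\qquad F_j(t+\pi i,s)=\overline{\la T\eta_j,b(t)u(s)\xi\ra}\qquad(t\in\R).
\end{equation}

The map $w\mapsto-\kappa ae^{-\kappa w}$ is a homeomorphism from the closed strip onto $\overline{\C_+}\setminus\{0\}$, conformal in the interior. Write $w(\cdot)$ for its inverse and put
\[ f_0(x_0,x_1):=F_0(w(x_0+x_1),\kappa x_0),\qquad f_1(x_0,x_1):=F_1(w(x_0+x_1),-\kappa x_1).\]
These functions are of the type considered in Lemma~\ref{lem:square}. For $x_0,x_1\in(-1,1)$, write $s_0=\kappa x_0$ and $s_1=-\kappa x_1$.

On the half of the square where $w(x_0+x_1)=t$ is real, we have $s_1-s_0=ae^{-\kappa t}$. Thus $b(t)u(s_1)=u(a)b(t)u(s_0)$, and $f_0=f_1$ there by \eqref{eq:bv}. By Lemma~\ref{lem:square}, $f_0=f_1$ also holds on the other half. There $w(x_0+x_1)=t+\pi i$ and $s_0-s_1=ae^{-\kappa t}$, so that $b(t)u(s_0)=u(a)b(t)u(s_1)$. Now \eqref{eq:bv} gives
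\[ \la u(-a)T\eta_0-T\eta_1,\ b(t)u(s_1)\xi\ra=0.\]
We fix one such point $(x_0,x_1)$ and let $\xi$ run through the total set $\sV_y$. The assertion follows.
\end{proof}

\begin{thm}[Rigidity Theorem]\label{thm:rig}
Let $\sH$ be a regular net and let $p$ be the largest finite central projection of $\cD$. Then $p$ commutes with $U(G)$, $\Delta$ and $J$, and the net $p\sH$ on $p\cH$ is geometric. In particular, $\sH$ is geometric if and only if $\cD$ is finite.
\end{thm}

\begin{proof}
As $U(G)$ normalizes $\cD$, it commutes with $p$. So does $z$, and hence so does $\Delta$.

Let $y\in\g_{\pm1}$. After rescaling $y$, Proposition~\ref{prop:key} applies by (Reg). Fix $a\in\R$ and consider the projections
\[ e_k:=p\,\chi_{[-k,k]}(B),\qquad e_k':=e_k\wedge u(-a)e_ku(a)\qquad(k\in\mathbb N)\]
in the finite algebra $p\cD$. By Lemma~\ref{lem:fin}(a) they increase to $p$. The dense subspace $\bigcup_ke_k'\cH$ of $p\cH$ is invariant under $\cD'$ and lies in the domains of $e^{-B/2}$ and $u(-a)e^{-B/2}u(a)$. The closures of the restrictions of these two operators to this subspace are affiliated with $p\cD$. By Lemma~\ref{lem:fin}(b), it is therefore a core for the parts of both operators in $p\cH$.

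On this core $u(a)Tu(a)=T$ by Proposition~\ref{prop:key}. Taking closures, we obtain
\[ \big(u(a)Ju(a)\big)\big(u(-a)e^{-B/2}u(a)\big)=Je^{-B/2}\quad\mbox{ on }\quad p\cH.\]
Uniqueness of the polar decomposition shows that both relations in \eqref{eq:geo} hold on $p\cH$ for $g=\exp ay$. They also hold for $g\in G^{W_0}$. These elements generate $G$ and $p\cH$ is $G$-invariant, so the relations hold on $p\cH$ for all $g\in G$.

It remains to show that $q:=JpJ$ equals $p$. By the second relation, $q\cH=Jp\cH$ is $G$-invariant. Since $z$ commutes with $J$, it preserves $q\cH$ and commutes there with $U(G)$. Thus $q\in\cD'$ and $\cD q$ is abelian. The central support of $q$ is therefore a finite projection of $\cD$, and $q\le p$. Conjugating with $J$ gives $p\le q$.
\end{proof}

\subsection{Twisted locality and the spectral condition}

The next theorem does not assume (BW), and it applies to every twist.

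\begin{thm}[Spin--Statistics Theorem]\label{thm:ss}
Let $\sH$ be a geometric net, $W_0^{\prime\alpha}\in\cW_+$, and let $Z$ be a twist for $\alpha$. Then
\begin{equation}\label{eq:ss}
\sH(W_0^{\prime\alpha})=Z\sV',\qquad Z^2=U(\alpha),\qquad Zz(t)Z^{-1}=z(-t).
\end{equation}
Moreover, {\rm(BW)} holds if and only if $Z$ commutes with $\Delta$.
\end{thm}

\begin{proof}
Choose $g\in G$ with $g.W_0=W_0^{\prime\alpha}$. This means that $\Ad(g)h=-h$ and $\tau(g)=\alpha^{-1}g$. Then $g$ commutes with $\tau(g)$, and so $\tau(g)g\in G^{W_0}$.

Put $\Theta:=ZJU(g)$. From $U(g)\sV\subseteq ZJ\sV$ and $(ZJ)^2=\1$ we get $\Theta\sV\subseteq\sV$. By \eqref{eq:geo}, $\Theta^2=U(\tau(g)g)$, which maps $\sV$ onto itself. Hence $\Theta\sV=\sV$, that is, $U(g)\sV=Z\sV'$.

We now compare the modular objects of the two sides. The conjugations are $U(g)JU(g)^{-1}=U(\alpha)J$ and $ZJZ^{-1}=Z^2J$. The modular groups are
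\[ z(t)U(\exp2\pi th)\quad\mbox{ and }\quad Zz(-t)Z^{-1}U(\exp2\pi th).\]
This proves \eqref{eq:ss}. As $Z\in U(G)'$, it commutes with $\Delta$ if and only if it commutes with $z$. By \eqref{eq:ss}, this is equivalent to $z(2t)=\1$ for all $t$.
\end{proof}

\begin{thm}[Geometric Bisognano--Wichmann Theorem for arbitrary cones]\label{thm:bw}
Let $\sH$ be a net satisfying {\rm(Iso), (Cov)} and {\rm(SC)}, and assume that
\begin{itemize}
\item[\rm(i)] $\g_1+\g_{-1}\subseteq\fn$, or
\item[\rm(ii)] {\rm(Reg)} holds and the von Neumann algebra $U(N)'$ is finite.
\end{itemize}
Then the following assertions hold:
\begin{itemize}
\item[\rm(a)] $\sH$ is geometric. If $U$ is irreducible, then $\sH$ is a BGL net.
\item[\rm(b)] If $h$ is symmetric and {\rm(CTL)} holds, then every twist satisfies \eqref{eq:ss}. The net satisfies {\rm(BW)} if and only if one, equivalently every, twist commutes with $\Delta$, and it is then a BGL net.
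\end{itemize}
Conversely, if {\rm(i)} fails, then there is a regular net satisfying {\rm(Iso), (SC)} and {\rm(CTL)}, with the twist $\1$ for every $\alpha$, that violates {\rm(BW)}.
\end{thm}

\begin{proof}
For $x\in C$, the $\g_{\pm1}$-component of $x$ is $\lim_{t\to\infty}e^{-t}e^{\pm t\ad h}x$, which lies in $C$. Hence $C_\pm$ spans $\fn\cap\g_{\pm1}$.

For $y\in C_\pm$ we have $\mp i\partial U(y)\ge0$ and $U(\exp sy)\sV\subseteq\sV$ for $s\ge0$. By Theorem~\ref{thm:bor}, the relations \eqref{eq:geo} hold for $g\in\exp(\R y)$. Since they also hold on $G^{W_0}$, they hold on the subgroup $NG^{W_0}$.

In case (i) this subgroup is $G$. In case (ii) we use that $N$ is normal to obtain $\cD\subseteq U(N)'$. So $\cD$ is finite and Theorem~\ref{thm:rig} applies. In both cases $\sH$ is geometric. If $U$ is irreducible, then $z(t)$ is a scalar commuting with $J$, hence real, and $z(t)=\1$ by continuity. This proves (a), and (b) follows from Theorem~\ref{thm:ss}.

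If (i) fails, let $Q$ be the quotient of $G$ by the kernel of its action on $\g/\fn$. Let $U$ be the representation of $G$ by translations on $L^2(Q)$. It is trivial on $N$, but not on $\exp(\R h)$. The constant net $\sH(W)=L^2(Q,\R)$ satisfies $\sV'=\sV$ and $\Delta=\1$, so it has all the stated properties.
\end{proof}

\begin{rem}
(a) Condition (i) is the cone condition of \cite[Thm.~3.10]{MNO26}. The further assumptions made there, that $\g_0=[\g_1,\g_{-1}]$ and that $\ker U$ is discrete, are not needed. For symmetric $h$, (i) is equivalent to $h\in C-C$. Indeed, (i) makes $h$ central modulo $\fn$, so that $h\equiv-h$ modulo $\fn$, and the converse is clear.

(b) A twist commutes with $\Delta$ if it belongs to the von Neumann algebra generated by the unitaries that map $\sV$ onto itself. This covers $Z=\1$ and the usual Fermi twist.

(c) For the Poincar\'e group, $N$ is the translation group. Then $U(N)'$ is finite if the energy--momentum spectrum has finite multiplicity almost everywhere. Neither a mass gap nor a bound on the multiplicity is required.

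(d) Theorems~\ref{thm:rig} and~\ref{thm:ss} also give a criterion that does not refer to a cone. A regular net with a twist commuting with $\Delta$ satisfies (BW) if and only if $\cD$ is finite.
\end{rem}

\section{Nets of standard subspaces on causal spacetimes}\label{sec:4}

\subsection{On de Sitter space of dimension at least three}

Let $d=n+1\ge3$, let $G=\Spin_{1,d}(\R)_e$ be the simply connected Lorentz group, and let $h$ be a boost generator. Then
\[ L:=G^{W_0}=M\exp(\R h)\quad\mbox{ with }\quad M=\Spin_n(\R),\]
and $\cW_+$ is the set of wedge regions of $d$-dimensional de Sitter space. The only pointed invariant cone is $\{0\}$, so (Iso) and (SC) carry no information.

\begin{thm}[Bisognano--Wichmann Theorem for de Sitter space]\label{thm:ds}
Let $d\ge3$, let $U$ be an irreducible unitary representation of $\Spin_{1,d}(\R)_e$, and let $\sH$ be a net satisfying {\rm(Cov)} and {\rm(Reg)}. Then one of the following holds:
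\begin{itemize}
\item[\rm(a)] $\sH$ is the BGL net of an antiunitary extension of $U$.
\item[\rm(b)] $W\mapsto\sH(W)'$ is the BGL net of an antiunitary extension of $U$.
\item[\rm(c)] $\sH$ is constant and $\Delta=\1$.
\end{itemize}
\end{thm}

We may assume that $U$ is non-trivial. The proof starts from the idea in \cite{Mo18} of finding many operators that commute with $\Delta$. Here they come from the enveloping algebra. They reduce the Tomita operator to two scalar functions, which we then determine by Hardy space methods.

\subsubsection*{A model for the representation}

We identify $\g_1$ with Euclidean $\R^n$, with orthonormal basis $y_1,\dots,y_n$. Put $G_1=\exp\g_1$, $P=LG_1$ and $\fp=\g_0+\g_1$. We use two known facts.
\begin{itemize}
\item[(F1)] The restriction $U|_P$ is a finite sum of representations induced from $\Spin_{n-1}(\R)G_1$ by the product of a finite-dimensional representation of $\Spin_{n-1}(\R)$ and a non-trivial character of $G_1$. If $U$ is spherical, then $U|_P$ is irreducible \cite{LOY23}.
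\item[(F2)] If $U$ is not spherical and $\psi$ is $\Spin_d(\R)$-finite, then $|\la\psi,U(\exp y)\psi\ra|\le c_\psi|y|^{-3/2}$ for $0\ne y\in\g_1$.
\end{itemize}
Fact (F2) is a consequence of the classification of the unitary dual \cite{Hi62,Th74}: a non-spherical $U$ is tempered, or a Langlands quotient with real parameter $0<\nu\le\frac n2-1$. Since $n\ge2$, its $\Spin_d(\R)$-finite matrix coefficients at $\exp th$ are bounded in both cases by $e^{-t}$ times a polynomial in $t\ge0$ \cite[Ch.~VIII]{Kn86}. The Cartan component $\exp th$ of $\exp y$ satisfies $e^t\asymp|y|^2$ for large $y$.

By (F1) we may write
\[ \cH=L^2\big(\R_+,\tfrac{dr}r;\cK\big),\qquad\cK=L^2(\mathbb S^{n-1};\C^m),\quad m<\infty,\]
where $M$ acts on $\cK$ and
\[ (U(\exp th)f)(r)=f(e^tr),\qquad(U(\exp y)f)(r,\omega)=e^{ir\la y,\omega\ra}f(r,\omega)\quad(y\in\g_1).\]
Linear and antilinear operators on $\cK$ act on $\cH$ pointwise in $r$. By Frobenius reciprocity, $M$ has finite multiplicities in $\cK$, so {\it the algebra $U(L)'$ is finite}. Let $a_j$ be multiplication by $i\omega_j$. Then $y_j$ acts as $ra_j$, the element $q:=-\sum_jy_j^2$ acts as $r^2$, and $\sum_ja_j^2=-\1$.

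We need a second family of operators on $\cK$. Realize $\g$ on $\R\oplus\R^n\oplus\R$ with $h=\mathrm{diag}(1,0,-1)$ and
\[ y(u)=\begin{pmatrix}0&u^\top&0\\0&0&u\\0&0&0\end{pmatrix}\in\g_1,\qquad\bar y(v)=y(v)^\top\in\g_{-1},\qquad\bar y_j=y_j^\top.\]
The trace form identifies the polynomial $X\mapsto4\tr(y_jX^3)$ on $\g$ with an element of the symmetric algebra. Let $\gamma_j\in\cU(\g)$ be its symmetrization. The construction is equivariant. Therefore $\gamma_j$ commutes with the abelian algebra $\g_1$, and $L$ transforms the $\gamma_j$ in the same way as the $y_j$.

For $X=y(u)+X_0+\bar y(v)$ with $X_0\in\g_0$, matrix multiplication shows that the part of $\tr(y_jX^3)$ depending on $u$ is $2|v|^2u_j+2\la u,v\ra v_j$. Further, $\tr(y_jX)=2v_j$ and $\tr(\bar y_jX)=2u_j$. Reordering factors only produces terms of degree at most $2$ and $\ad h$-weight $1$, and these lie in $\cU(\fp)$. Hence
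\begin{equation}\label{eq:gamma}
\gamma_j\in-q\bar y_j+y_j\sum_ky_k\bar y_k+\cU(\fp).
\end{equation}

As a real linear combination of cubes, $\gamma_j$ is skew-symmetric on $\cH^\infty$. Its closure commutes with $U(G_1)$, so it is multiplication by a measurable skew-hermitian matrix function $\gamma_j(r,\omega)$. The function $r^{-2}\sum_j\tr(\gamma_j^*\gamma_j)$ is invariant under the transitive action of $L$ on $\R_+\times\mathbb S^{n-1}$, hence constant. So $b_j:=r^{-1}\gamma_j$ is bounded and skew-adjoint. It commutes with $r$ and with the dilations, so it is an operator on $\cK$, and it commutes with all $a_k$.

\begin{lem}\label{lem:irr}
The operators $U(M)$, $a_j$ and $b_j$ act irreducibly on $\cK$.
\end{lem}

\begin{proof}
Let $\Pi$ be an orthogonal projection commuting with them. On $\cH$ it commutes with $U(P)$ and with the operators $rb_j$. If $U$ is spherical, then $\Pi$ is trivial by (F1). So assume that $U$ is not spherical.

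For $X\in\cU(\g)$, with formal adjoint $X^*$, define a form on $\cH^\infty$ by
\[ [\psi,\phi]_X:=\la X^*\psi,\Pi\phi\ra-\la\psi,\Pi X\phi\ra.\]
Then $[\psi,\phi]_{XY}=[X^*\psi,\phi]_Y+[\psi,Y\phi]_X$, so the elements with vanishing form constitute a subalgebra. It contains $\cU(\fp)$, the $\gamma_j$, and the Casimir element, which lies in $\sum_ky_k\bar y_k+\cU(\g_0)$. By \eqref{eq:gamma} it contains $q\bar y_j$. The hermitian form $[\cdot,\cdot]_{\bar y_j}$ therefore vanishes whenever one of its arguments lies in $q\cH^\infty$.

For a Schwartz function $k$ on $\g_1$ and $R\ge1$, put $U_R(k)=\int k(y)U(\exp Ry)\,dy$. If $k$ is a suitable Gaussian, then $\psi_R:=e^{-R^2r^2}\psi=U_R(k)\psi$. Since $\Ad(\exp y)$ is polynomial in $y$, measures on $G_1$ with finite moments preserve $\cH^\infty$. Thus
\[ \psi-\psi_R=q\int_0^{R^2}e^{-sr^2}\psi\,ds\in q\cH^\infty,\quad\mbox{ and }\quad[\psi,\phi]_{\bar y_j}=[\psi_R,\phi_R]_{\bar y_j}.\]

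Now let $\psi$ and $\phi$ be $\Spin_d(\R)$-finite. The function $|y|^{-3/2}$ is locally integrable on $\R^n$, so (F2) gives $\|U_R(k)\psi\|=O(R^{-3/4})$ for every Schwartz function $k$. The same holds with $x\psi$ in place of $\psi$, for $x\in\g$. From
\[ \bar y_jU(\exp Ry)=U(\exp Ry)\big(\bar y_j-R[y,\bar y_j]+\tfrac12R^2[y,[y,\bar y_j]]\big)\]
and $RU_R(k)y_l\psi=-U_R(\partial_lk)\psi$ we obtain $\|\bar y_j\psi_R\|=O(R^{1/4})$. Hence $[\psi_R,\phi_R]_{\bar y_j}=O(R^{-1/2})$, and so $[\psi,\phi]_{\bar y_j}=0$.

By continuity the form vanishes on $\cH^\infty$, which is a core for $\partial U(\bar y_j)$. So $\Pi$ commutes with $U(\exp\g_{-1})$, hence with $U(G)$, and it is trivial.
\end{proof}

Let $\cS$ be the set consisting of $U(M)$ and the self-adjoint operators $a_ja_k$ and $a_jb_k$. We call a bounded linear or antilinear operator on $\cK$ {\it even} (resp.\ {\it odd}) if it commutes with $U(M)$ and commutes (resp.\ anticommutes) with all $a_j$ and $b_j$.

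\begin{lem}\label{lem:comm}
The commutant $\cS'$ in $B(\cK)$ has dimension at most $2$. There exist an even operator $\Gamma_0$ and an odd operator $\Gamma_1$, each antiunitary or zero, such that every bounded antilinear operator commuting with $\cS$ lies in $\C\Gamma_0+\C\Gamma_1$.
\end{lem}

\begin{proof}
Let $X$ be linear or antilinear and commute with $\cS$. Then $\tilde X:=-\sum_ja_jXa_j$ commutes with $U(M)$. For $x\in\{a_k,b_k\}$ we have $\tilde Xx=xX$ and $x\tilde X=Xx$. Thus $X+\tilde X$ is even and $X-\tilde X$ is odd.

If $X$ and $Y$ have the same parity and are both linear or both antilinear, then $X^*Y$ and $XY^*$ are scalars by Lemma~\ref{lem:irr}. So each of these four classes of operators is zero or consists of the multiples of one unitary or antiunitary operator.
\end{proof}

\subsubsection*{Reduction of the Tomita operator}

For an open identity neighborhood $O\subseteq G$, put $\cE_O:=\{\xi\in\cH^\infty:U(O)\xi\subseteq\sV\}$. Since $\sV$ is closed, this real subspace is invariant under $\cU(\g)$.

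\begin{lem}\label{lem:red}
The following assertions hold for a regular net:
\begin{itemize}
\item[\rm(a)] Every closed cyclic $U(L)$-invariant real subspace of $\sV$ equals $\sV$.
\item[\rm(b)] $q\cE_O$ is total in $\cH$ for some $O$.
\item[\rm(c)] $\Delta$ and $J$ commute with $\cS$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Such a subspace is standard, and its modular objects satisfy $JJ_1\Delta_1^{1/2}\subseteq\Delta^{1/2}$. Both sides are affiliated with the finite algebra $U(L)'$, so they agree by Lemma~\ref{lem:fin}(b).

(b) By (Reg) we can choose $O$ such that the vectors $\xi$ with $U(OO)\xi\subseteq\sV$ are total. For these $\xi$ and $\phi\in C_c^\infty(O,\R)$ we have $U(\phi)\xi\in\cE_O$. The operators $qU(\phi)$ are bounded, so the closed complex span of $q\cE_O$ contains $qU(\phi)\cH$. Letting $\phi$ run through an approximate identity, we see that it contains $q\cH^\infty$. This space is dense because $\cH^\infty$ is a core for the injective self-adjoint operator $r^2$.

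(c) The subspace $\cE=\bigcup_O\cE_O$ is $U(L)$-invariant, and so is $q\cE$. By (a) and (b), $q\cE$ is dense in $\sV$. For $\xi\in\cE$, the vectors $a_ja_kq\xi=y_jy_k\xi$ and $a_jb_kq\xi=y_j\gamma_k\xi$ lie in $\sV$. So $\cS$ preserves $\sV$. As $\cS^*=\cS$, it commutes with $\Delta$ and $J$.
\end{proof}

The Mellin transform $\hat f(\lambda)=\int_0^\infty r^{-i\lambda}f(r)\frac{dr}r$ turns $U(\exp th)$ into multiplication by $e^{it\lambda}$ on $L^2(\R;\cK)$. Since $\Delta$ and $J$ commute with this group,
\[ \widehat{\Delta f}(\lambda)=\Delta(\lambda)\hat f(\lambda),\qquad\widehat{Jf}(\lambda)=J(\lambda)\hat f(-\lambda),\]
with positive $\Delta(\lambda)$ and antiunitary $J(\lambda)$. By Lemma~\ref{lem:red}(c) these operators commute with $\cS$ for almost all $\lambda$. In particular $\Delta(\lambda)$ is bounded, because $\dim\cS'\le2$. With $S(\lambda):=J(\lambda)\Delta(-\lambda)^{1/2}$, Lemma~\ref{lem:comm} yields, almost everywhere,
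\begin{equation}\label{eq:S}
S(\lambda)=\beta_0(\lambda)\Gamma_0+\beta_1(\lambda)\Gamma_1,\qquad S(\lambda)S(-\lambda)=\1.
\end{equation}
Here we put $\beta_j=0$ if $\Gamma_j=0$. Every $f\in\sV$ satisfies $\hat f(\lambda)=S(\lambda)\hat f(-\lambda)$ almost everywhere.

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
{\bf Step 1: A spectral gap.} Choose $O$ as in Lemma~\ref{lem:red}(b), a countable total subset $\cF\subseteq q\cE_O$, and $\delta>0$ with $\exp y\in O$ for $y\in\g_1$, $|y|<\delta$. For $f\in\cF$, put $f_j=\Gamma_jf$. Since $r^{\pm2}f\in\cH$, the functions $f/r$, $f_0/r$ and $f_1/r$ lie in $L^1\cap L^2(\R_+,dr;\cK)$.

For $|y|<\delta$ we have $U(\exp y)f\in\sV$, and $\Gamma_jU(\exp y)=U(\exp(-1)^jy)\Gamma_j$. Hence there is a conull set $\Lambda\subseteq\R$ such that
\begin{equation}\label{eq:gap}
\int_0^\infty r^{-i\lambda}\Big(e^{isr}\big(f(r)-\beta_0(\lambda)f_0(r)\big)-e^{-isr}\beta_1(\lambda)f_1(r)\Big)\frac{dr}r=0
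\end{equation}
for all $\lambda\in\Lambda$, $f\in\cF$ and $|s|<\delta$. Indeed, using only rational $y$, we first obtain this identity at almost every $\omega$ for the values $s=\la y,\omega\ra$. These are dense in $(-\delta,\delta)$, and the integral is continuous in $s$.

Fix $f\in\cF$ and $\lambda\in\Lambda$, and define $F\in L^1\cap L^2(\R;\cK)$ by
\[ F(r)=r^{-i\lambda-1}\big(f(r)-\beta_0(\lambda)f_0(r)\big),\qquad F(-r)=-r^{-i\lambda-1}\beta_1(\lambda)f_1(r)\qquad(r>0).\]
By \eqref{eq:gap}, its Fourier transform vanishes on $(-\delta,\delta)$. The Paley--Wiener Theorem gives
\[ F=F^++F^-\quad\mbox{ with }\quad F^\pm\in H_\delta^\pm:=e^{\pm i\delta\zeta}H^2(\C_\pm;\cK),\]
where $\zeta$ denotes the complex variable.

{\bf Step 2: The constant case.} Suppose that $\beta_1(\lambda)=0$ for some $\lambda\in\Lambda$. Then $F$ vanishes on $\R_-$, so $F=0$ by Lemma~\ref{lem:half}. Thus $X:=\beta_0(\lambda)\Gamma_0$ fixes $\cF$ pointwise, and in particular it is antiunitary. It commutes with $U(L)$, so it fixes $\sV$ pointwise by Lemma~\ref{lem:red}(a). Hence $S=X$ and $\Delta=\1$.

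So $\sV$ is a real form of $\cH$ and has no proper closed cyclic subspace. By (Reg), $\sV\subseteq U(g)\sV$ for all $g$ near $e$. Thus $\sV$ is $G$-invariant and (c) holds.

From now on we assume that $\beta_1$ has no zero in $\Lambda$. In particular, $\Gamma_1$ is antiunitary.

{\bf Step 3: Removing the dependence on $\lambda$.} The principal branch of $(-\zeta)^{i\lambda}$ is bounded and holomorphic on $\C_\pm$. For $r>0$, its boundary value is $r^{i\lambda}$ at $-r$ and $e^{\pm\pi\lambda}r^{i\lambda}$ at $r$. The functions $g^\pm:=-\beta_1(\lambda)^{-1}(-\zeta)^{i\lambda}F^\pm\in H_\delta^\pm$ therefore satisfy, for almost all $r>0$,
\begin{align}
f_1(r)/r&=g^+(-r)+g^-(-r),\label{eq:neg}\\
f(r)/r&=\beta_0(\lambda)f_0(r)/r-\beta_1(\lambda)\big(e^{-\pi\lambda}g^+(r)+e^{\pi\lambda}g^-(r)\big).\label{eq:pos}
\end{align}
By \eqref{eq:neg} and Lemma~\ref{lem:half}, {\it the functions $g^\pm$ depend on $f$, but not on $\lambda$.}

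{\bf Step 4: $\beta_0$ is constant on $\Lambda$.} Suppose not. Then $\Gamma_0$ is antiunitary, so $\Gamma_0\cF$ is total. Subtracting two instances of \eqref{eq:pos}, we find constants $c_\pm$, independent of $f$, with
\[ f_0(r)/r=c_+g^+(r)+c_-g^-(r)\qquad(r>0).\]
The unitary $\Gamma_1\Gamma_0^{-1}$ lies in the finite-dimensional algebra $\cS'$. So it has an eigenvector $k\in\cK$, with eigenvalue $\rho$. Put $\phi(r)=\la k,f_0(r)\ra/r$ and $u^\pm=\la k,g^\pm\ra$. Then \eqref{eq:neg} becomes
\[ \rho c_+u^+(r)+\rho c_-u^-(r)=u^-(-r)+u^+(-r)\qquad(r>0).\]
The reflection $\zeta\mapsto-\zeta$ exchanges $H^+_\delta$ and $H^-_\delta$. Lemma~\ref{lem:half} thus gives
\[ \rho c_+u^+(r)=u^-(-r)\quad\mbox{ and }\quad\rho c_-u^-(r)=u^+(-r)\qquad(r\in\R).\]

If $c_+=0$, then $u^-=0$ and $\phi=0$ for every $f\in\cF$. This contradicts the totality of $\Gamma_0\cF$.

If $c_+\ne0$, choose $\mu\in\C$ with $\re\mu>0$ and $e^{\pi i\mu}=(\rho c_+)^{-1}$. Choose also a function $\chi\ne0$ whose Fourier transform lies in $C_c^\infty(-\delta,\delta)$. Then $\phi(r)=c_+(u^+(r)+e^{\pi i\mu}u^+(-r))$, so that
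\[ \int_0^\infty\phi(r)r^\mu\chi(r)\,dr=c_+\int_\R u^+(r)(r+i0)^\mu\chi(r)\,dr=0.\]
The last integral vanishes because its integrand is the product of the two functions $e^{-i\delta\zeta}u^+$ and $e^{i\delta\zeta}\zeta^\mu\chi$ in $H^2(\C_+)$. So the non-zero vector $\overline{r^\mu\chi(r)}\,k\in\cH$ is orthogonal to $\Gamma_0\cF$, again a contradiction.

{\bf Step 5: Conclusion.} By Step~4, \eqref{eq:pos} and Lemma~\ref{lem:half}, the functions $\beta_1(\lambda)e^{\mp\pi\lambda}g^\pm$ do not depend on $\lambda$. For $f\ne0$, one of the $g^\pm$ is non-zero by \eqref{eq:neg}. Hence
\[ S(\lambda)=X_0+e^{c\pi\lambda}X_1\]
for some $c\in\{\pm1\}$ and constant operators $X_j\in\C\Gamma_j$ with $X_1\ne0$. The second relation in \eqref{eq:S} forces $X_1X_0=0$. So $X_0=0$ and $X_1^2=\1$. Thus $X_1$ is antiunitary and $\Delta(\lambda)=e^{-2\pi c\lambda}$, that is,
\[ \Delta^{-it/2\pi}=U(\exp cth).\]
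The Euler element $ch$ defines the same $\tau$ and $L$ as $h$, and the defect of $\sV$ with respect to $ch$ is trivial. By Theorem~\ref{thm:rig}, $U(\tau):=J$ extends $U$ to $G_\tau$. This gives (a) for $c=1$ and (b) for $c=-1$.
\end{proof}

\begin{rem}
(a) In cases (a) and (b) the net is unique up to a scalar factor, by Schur's Lemma. Twisted duality and the spin--statistics relation hold because they hold for BGL nets \cite[Prop.~4.16]{MN21}. Locality is thus a consequence of regularity here.

(b) Let $U$ be non-trivial and irreducible, with BGL net $\sH_U$, and let $\Gamma$ be a conjugation commuting with $U(G)$. The Bogoliubov transforms $(\1+a\Gamma)\sH_U$, $0<|a|<1$, describe the $\alpha$-vacua of \cite{Al85}. They are covariant and not constant. Since $\Gamma$ exchanges $\dom\Delta^{1/2}$ and $\dom\Delta^{-1/2}$, the subspace $(\1+a\Gamma)\sV$ is contained in neither domain. By Theorem~\ref{thm:ds}, none of these nets is regular.
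\end{rem}

\subsection{On the circle and on two-dimensional de Sitter space}

For $G=\PSL_2(\R)$, the space $\cW_+$ can be identified with the set of intervals of the circle, and also with the set of wedge regions of two-dimensional de Sitter space. The only central complement of $W$ is the ordinary complement $W'$.

\begin{ex}[The condition on the twist]\label{ex:flip}
Let $C\neq\{0\}$. Let $U_0$ be a non-trivial irreducible positive energy representation of $G$, and let $S_W$ be the Tomita operators of its BGL net, with $S_{W_0}=J_0\Delta_0^{1/2}$. For $U=U_0\oplus U_0$, define
\[ \sH(W):=\{(\xi,2S_W\xi):\xi\in\dom S_W\}.\]
This is the fixed point space of the closed antilinear involution $(\xi,\eta)\mapsto(\frac12S_W\eta,2S_W\xi)$, so it is standard. The net inherits (Iso), (Cov) and (SC), and
\[ \Delta=4\Delta_0\oplus\tfrac14\Delta_0,\qquad J(\xi,\eta)=(J_0\eta,J_0\xi).\]
The flip $Z(\xi,\eta)=(\eta,\xi)$ commutes with $U(G)$ and satisfies $JZJ=Z=Z^{-1}$. From $J_0S_{W_0}J_0=S_{W_0'}$ we get
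\[ Z\sV'=ZJ\sV=\{(\eta,2S_{W_0'}\eta):\eta\in\dom S_{W_0'}\}=\sH(W_0').\]
So (CTL) and all other hypotheses of \cite[Thm.~3.10]{MNO26} hold, but (BW) fails. The proof given there takes the modular operator of $Z\sV'$ to be $\Delta^{-1}$, and this step requires that $Z$ commute with~$\Delta$.
\end{ex}

\begin{ex}[Theorem~\ref{thm:ds} fails for $d=2$]\label{ex:ds2}
Let $U$ be the irreducible spherical principal series representation on $L^2(\R)$ given by
\[ (U(g^{-1})f)(x)=|g'(x)|^{1/2+i\nu}f(g.x),\qquad\nu\in\R\setminus\{0\}.\]
Composing complex conjugation with the Knapp--Stein intertwiner gives a conjugation $\Gamma f=|D|^{i\mu}\bar f$ commuting with $U(G)$, where $D=-i\,d/dx$ and $\mu\in\{\pm2\nu\}$. The real linear bijection $A=\1+\frac12\Gamma$ multiplies the symplectic form by $\frac34$. Hence
\[ \sH(I):=A\,L^2(I)\]
is covariant and satisfies $\sH(I')=\sH(I)'$.

We claim that every $\sH(I)$ is cyclic. Since $Af-iA(if)=2f$, its complex span contains $L^2(I)$ and $\Gamma L^2(I)$. After a translation, it therefore suffices to show that $f=0$ if $f$ and $|D|^{i\mu}f$ both vanish on $(-\delta,\delta)$. Write their Fourier transforms as $F^++F^-$ and $E^++E^-$ with $F^\pm,E^\pm\in H_\delta^\pm$. Lemma~\ref{lem:half} on $\R_+$ gives $E^\pm=\zeta^{i\mu}F^\pm$. On $\R_-$ it follows that
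\[ (1-e^{-\pi\mu})F^++(1-e^{\pi\mu})F^-=0,\]
so $F^\pm=0$ by the same lemma.

Thus $\sH$ is a non-constant, local, regular net of standard subspaces. Positive translations map $\sH(\R_+)$ into itself, but their generator has spectrum $\R$. By Theorem~\ref{thm:bor}, the modular group cannot be $U(\exp(\mp2\pi th))$.
\end{ex}

\subsection{On 1+2-dimensional Minkowski space}

\begin{ex}[Regularity is needed in Theorem~\ref{thm:bw}(ii)]
Let $U$ be a massive scalar representation of the connected Poincar\'e group of $\R^{1,2}$, so that $U(N)'$ is abelian. Let $(\Delta_0,J_0)$ be the modular objects of its BGL net, and let $e^{itP_2}$ be the translations along the edge of $W_0$. The modular group $\Delta^{it}=e^{itP_2}\Delta_0^{it}$ and the conjugation $J_0$ define a $G^{W_0}$-invariant standard subspace, hence a covariant net. It is isotone by Theorem~\ref{thm:bor}. The rotation by $\pi$ takes $(\Delta,J_0)$ to $(\Delta^{-1},J_0)$, so (CTL) holds with $Z=\1$. The defect $z(t)=e^{itP_2}$ is non-trivial.
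\end{ex}

\section{Applications to nets of von Neumann algebras}\label{sec:5}

Let $\cA$ be an isotone $U$-covariant net of von Neumann algebras on $\cW_+$. We assume that (SC) holds and that there is a $G$-fixed vector $\Omega$, cyclic and separating for $\cA(W_0)$, with modular objects $(\Delta,J)$. Let $W_0^{\prime\alpha}\in\cW_+$, and let $Z\in U(G)'$ be a unitary with
\[ Z\Omega=\Omega,\qquad JZJ=Z^{-1},\qquad\cA(W_0^{\prime\alpha})\subseteq Z\cA(W_0)'Z^{-1}.\]

\begin{cor}
In this situation the following assertions hold:
\begin{itemize}
\item[\rm(a)] If $h\in C-C$, then $\cA(W_0^{\prime\alpha})=Z\cA(W_0)'Z^{-1}$ and $Z^2=U(\alpha)$. The BW property holds if and only if $Z$ commutes with $\Delta$.
\item[\rm(b)] For an arbitrary cone, suppose that $Z$ commutes with $\Delta$ and that $\Omega$ is cyclic for $\bigcap_{g\in O}\cA(g.W_0)$ for some identity neighborhood $O$. Then {\rm(BW)}, \eqref{eq:geo} and $Z^2=U(\alpha)$ hold on the range of the largest finite central projection $p_N$ of $U(N)'$.
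\end{itemize}
\end{cor}

\begin{proof}
The net $\sH(W)=\overline{\cA(W)_{\rm sa}\Omega}$ has the same modular objects as $\cA$, and $Z$ is a twist for it.

(a) Apply Theorem~\ref{thm:bw}(a) and Theorem~\ref{thm:ss}. The equality of the algebras follows because two nested von Neumann algebras with the same standard subspace coincide \cite[Prop.~3.24]{Lo08}.

(b) The net $\sH$ is regular. The twist commutes with $\cD$, hence with the projection $p$ of Theorem~\ref{thm:rig}. So Theorem~\ref{thm:ss} applies on $p\cH$. The proof of Theorem~\ref{thm:bw} shows that $\cD\subseteq U(N)'$. Therefore $\cD p_N$ is finite, and $p_N\le p$.
\end{proof}

Bosonic second quantization of Example~\ref{ex:flip} gives a net as in (a), with a unique vacuum, for which the BW property fails. So the condition on the twist is also needed in \cite[Thm.~5.3]{MNO26}.

\section{Outlook}\label{sec:6}

Theorem~\ref{thm:rig} does not describe the summand with properly infinite defect algebra, and Example~\ref{ex:ds2} shows that this summand can be non-constant even for an irreducible representation of a simple group. Theorem~\ref{thm:ds} determines it for the irreducible representations of the Lorentz groups with $d\ge3$. The proof uses that $G^{W_0}$ is compact modulo $\exp(\R h)$, and we do not know how to replace this property in higher rank.

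\begin{prob}
For which simple Lie groups of real rank at least two, and which Euler elements, does the conclusion of Theorem~\ref{thm:ds} hold for all irreducible unitary representations?
\end{prob}

\appendix
\section{Appendices}

\subsection{Standard subspaces and finite von Neumann algebras}

We refer to \cite{Lo08} for the following facts. A standard subspace is determined by its modular objects through $\sV=\Fix(J\Delta^{1/2})$. Its complement $\sV'=J\sV$ has the modular objects $(\Delta^{-1},J)$. If a bounded operator $X$ and its adjoint both preserve $\sV$, then $X$ commutes with $S$ and $S^*$, hence with $\Delta$ and $J$.

\begin{thm}[Borchers' Theorem and its converse; {\cite[Thms.~3.15, 3.17]{Lo08}, \cite{BGL02}}]\label{thm:bor}
Let $\sV$ be a standard subspace and $u(s)=e^{isH}$ a unitary one-parameter group. For each choice of sign, any two of the following conditions imply the third:
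\begin{itemize}
\item[\rm(1)] $\pm H\ge0$.
\item[\rm(2)] $u(s)\sV\subseteq\sV$ for $s\ge0$.
\item[\rm(3)] $\Delta^{-it/2\pi}u(s)\Delta^{it/2\pi}=u(e^{\pm t}s)$ and $Ju(s)J=u(-s)$ for $s,t\in\R$.
\end{itemize}
\end{thm}

The next lemma goes back to Murray and von Neumann; see \cite[Chs.~7, 9]{SZ79}.

\begin{lem}\label{lem:fin}
The following assertions hold in a finite von Neumann algebra:
\begin{itemize}
\item[\rm(a)] If two sequences of projections $e_k$ and $f_k$ increase to $\1$, then so does $e_k\wedge f_k$.
\item[\rm(b)] If $X\subseteq Y$ are closed densely defined affiliated operators, then $X=Y$.
\end{itemize}
\end{lem}

\subsection{Two lemmas on holomorphic functions}

The first lemma is an elementary statement of edge-of-the-wedge type.

\begin{lem}\label{lem:square}
Let $I=(-1,1)$. Let $f_0$ and $f_1$ be bounded continuous functions on the subsets of $I\times\overline{\C_+}$ and $\overline{\C_+}\times I$, respectively, where $x_0+x_1\ne0$. Suppose that $f_0$ is holomorphic in $x_1\in\C_+$ and that $f_1$ is holomorphic in $x_0\in\C_+$. If $f_0=f_1$ on one of the two triangles $\{x\in I^2:\pm(x_0+x_1)>0\}$, then $f_0=f_1$ on the other.
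\end{lem}

\begin{proof}
The function $\tanh$ maps $\R$ onto $I$ and the strip $0<\im\zeta\le\frac\pi4$ into $\C_+$. For real $s$ and $t$, the sign of $\tanh s+\tanh t$ is that of $s+t$. Fix $k\in\R$, put $\chi(\zeta)=e^{-\zeta^2+ik\zeta}$, and define
\[ \Phi(\zeta):=\int_\R f_0(\tanh s,\tanh(\zeta-s))\chi(s)\,ds-\int_\R f_1(\tanh(\zeta-t),\tanh t)\chi(\zeta-t)\,dt.\]
This function is holomorphic on the open strip and continuous up to $\R\setminus\{0\}$. For real $\zeta\ne0$, the substitution $s=\zeta-t$ gives
\[ \Phi(\zeta)=\int_\R(f_0-f_1)(\tanh s,\tanh(\zeta-s))\,e^{-s^2+iks}\,ds.\]
By assumption $\Phi$ vanishes on a half line. By the Schwarz Reflection Principle it vanishes identically. As $k$ was arbitrary, injectivity of the Fourier transform proves the lemma.
\end{proof}

\begin{lem}\label{lem:half}
Let $\cK$ be a Hilbert space, $\delta>0$, and $g^\pm\in e^{\pm i\delta\zeta}H^2(\C_\pm;\cK)$. If $g^++g^-=0$ almost everywhere on $\R_+$, or almost everywhere on $\R_-$, then $g^+=g^-=0$.
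\end{lem}

\begin{proof}
We may assume that $\cK=\C$ and, by reflection, that the half line is $\R_+$. By Morera's Theorem, $g^+$ and $-g^-$ combine to a holomorphic function $\Phi$ on the right half plane, and
\[ \int_0^\infty|\Phi(x+iy)|^2\,dx\le c\,e^{-2\delta|y|}.\]
The mean value inequality gives $|\Phi(x+iy)|\le c'e^{-\delta|y|}$ for $x\ge1$. A non-zero bounded holomorphic function on this half plane satisfies $\int_\R(1+y^2)^{-1}\log|\Phi(1+iy)|\,dy>-\infty$. Hence $\Phi=0$.
\end{proof}

\begin{thebibliography}{MNO26}

\bibitem[Al85]{Al85} B. Allen, {\it Vacuum states in de Sitter space}, Phys. Rev. D {\bf 32} (1985), 3136--3149.

\bibitem[BW75]{BW75} J. Bisognano and E. Wichmann, {\it On the duality condition for a Hermitian scalar field}, J. Math. Phys. {\bf 16} (1975), 985--1007.

\bibitem[Bo92]{Bo92} H.-J. Borchers, {\it The CPT-theorem in two-dimensional theories of local observables}, Comm. Math. Phys. {\bf 143} (1992), 315--332.

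\bibitem[BB99]{BB99} H.-J. Borchers and D. Buchholz, {\it Global properties of vacuum states in de Sitter space}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 70} (1999), 23--40.

\bibitem[BEM98]{BEM98} J. Bros, H. Epstein and U. Moschella, {\it Analyticity properties and thermal effects for general quantum field theory on de Sitter space-time}, Comm. Math. Phys. {\bf 196} (1998), 535--570.

\bibitem[BGL93]{BGL93} R. Brunetti, D. Guido and R. Longo, {\it Modular structure and duality in conformal quantum field theory}, Comm. Math. Phys. {\bf 156} (1993), 201--219.

\bibitem[BGL02]{BGL02} R. Brunetti, D. Guido and R. Longo, {\it Modular localization and Wigner particles}, Rev. Math. Phys. {\bf 14} (2002), 759--785.

\bibitem[BE85]{BE85} D. Buchholz and H. Epstein, {\it Spin and statistics of quantum topological charges}, Fizika {\bf 17} (1985), 329--343.

\bibitem[DLR01]{DLR01} C. D'Antoni, R. Longo and F. R\u{a}dulescu, {\it Conformal nets, maximal temperature and models from free probability}, J. Operator Theory {\bf 45} (2001), 195--208.

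\bibitem[DM20]{DM20} W. Dybalski and V. Morinelli, {\it The Bisognano--Wichmann property for asymptotically complete massless QFT}, Comm. Math. Phys. {\bf 380} (2020), 1267--1294.

\bibitem[Hi62]{Hi62} T. Hirai, {\it On irreducible representations of the Lorentz group of $n$-th order}, Proc. Japan Acad. {\bf 38} (1962), 258--262.

\bibitem[Kn86]{Kn86} A. W. Knapp, ``Representation Theory of Semisimple Groups'', Princeton University Press, 1986.

\bibitem[LOY23]{LOY23} G. Liu, Y. Oshima and J. Yu, {\it Restriction of irreducible unitary representations of $\Spin(N,1)$ to parabolic subgroups}, Represent. Theory {\bf 27} (2023); arXiv:2010.01026.

\bibitem[Lo08]{Lo08} R. Longo, {\it Real Hilbert subspaces, modular theory, ${\rm SL}(2,\R)$ and CFT}, in ``Von Neumann Algebras in Sibiu'', Theta, Bucharest, 2008, 33--91.

\bibitem[LMR16]{LMR16} R. Longo, V. Morinelli and K.-H. Rehren, {\it Where infinite spin particles are localizable}, Comm. Math. Phys. {\bf 345} (2016), 587--614.

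\bibitem[Mo18]{Mo18} V. Morinelli, {\it The Bisognano--Wichmann property on nets of standard subspaces, some sufficient conditions}, Ann. Henri Poincar\'e {\bf 19} (2018), 937--958.

\bibitem[MN21]{MN21} V. Morinelli and K.-H. Neeb, {\it Covariant homogeneous nets of standard subspaces}, Comm. Math. Phys. {\bf 386} (2021), 305--358.

\bibitem[MN24]{MN24} V. Morinelli and K.-H. Neeb, {\it From local nets to Euler elements}, Adv. Math. {\bf 458} (2024), 109960.

\bibitem[MNO26]{MNO26} V. Morinelli, K.-H. Neeb and G. \'Olafsson, {\it Orthogonal pairs of Euler elements II: Geometric Bisognano--Wichmann and Spin--Statistics Theorems}, arXiv:2603.26390.

\bibitem[Mu01]{Mu01} J. Mund, {\it The Bisognano--Wichmann theorem for massive theories}, Ann. Henri Poincar\'e {\bf 2} (2001), 907--926.

\bibitem[SZ79]{SZ79} \c{S}. Str\u{a}til\u{a} and L. Zsid\'o, ``Lectures on von Neumann Algebras'', Abacus Press, 1979.

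\bibitem[Th74]{Th74} E. Thieleker, {\it The unitary representations of the generalized Lorentz groups}, Trans. Amer. Math. Soc. {\bf 199} (1974), 327--367.

\end{thebibliography}

\end{document}
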